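\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\Nscr}{\mathcal{N}}
\newcommand{\Hscr}{\mathcal{H}}
\newcommand{\Gscr}{\mathcal{G}}
\newcommand{\eps}{\epsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\oP}{o_{\mathrm P}}
\newcommand{\OP}{O_{\mathrm P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{var}
\DeclareMathOperator{\cov}{cov}

\title{State Evolution by Comparing Two Densities:\\
A Short Proof for Multi-Environment GLAMP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multi-environment Generalized Long AMP (GLAMP) is an approximate message passing scheme with several
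Gaussian designs, matrix-valued iterates and non-separable denoisers. Wang, Song, Jiang and Sur
established its state evolution by a reduction to earlier theorems that rest on iterated Gaussian
conditioning. We give a short, self-contained proof of their theorem, singular covariances included.
After a vanishing noise is added, the whole trajectory has an explicit density. One matrix
computation shows that, at typical points, this density is at least $e^{-o(p)}$ times the density
predicted by state evolution. Gaussian concentration then completes the proof. The argument needs
no orthogonalization and no conditional law of the designs given the past.
\end{abstract}

\section{Introduction}\label{sec:intro}

Approximate message passing (AMP) \cite{DMM} is a standard route to exact risk formulas when the
sample size and the dimension are comparable. Its usefulness comes from \emph{state evolution}
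\cite{Bolthausen,BM}: the iterates behave like Gaussian vectors whose covariances obey a
deterministic recursion. Wang, Song, Jiang and Sur \cite{WSJS} introduced a version for transfer
learning, multi-environment GLAMP, and applied it to three Lasso-based estimators. Their main
theorem is the state evolution of this scheme. This paper gives a new proof of that theorem.

The difficulty in any such proof is that one random matrix is used repeatedly. The usual remedy is
to reveal the matrix along the directions that the algorithm has visited, and to keep track of the
conditional law of the rest. The proof in \cite{WSJS} inherits this machinery from \cite{GB,BMN}.
The simplest treatment of non-separable denoisers that we know, due to Reeves \cite{Reeves},
organizes it as a coupling built by an adaptive Gram--Schmidt procedure.

We instead fix a candidate trajectory and ask how likely it is. To preview the argument, write the
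iterates side by side as a matrix $u$. In its symmetric form, AMP reads
\[
 u=AF(u)-F(u)\Theta ,
\]
where $A$ is an $n\times n$ Gaussian matrix, each column of $F(u)$ depends on earlier columns of
$u$, and the Onsager matrix $\Theta$ is strictly triangular. The proof has three steps.
\begin{enumerate}[label=(\roman*)]
\item Add a small Gaussian noise $\eps\xi$ to the right side. The density of the trajectory at a
point $x$ is then the density of $AF(x)+\eps\xi$ at $x+F(x)\Theta$. Since $x$ is fixed, this is
an ordinary Gaussian density.
\item Let $K$ be the state evolution covariance and $x$ a typical sample from it. By Stein's
identity, the covariance operator of $AF(x)+\eps\xi$ sends $xK^{-1}$ approximately to
$x+F(x)\Theta$. So the quadratic forms in the two densities differ, to leading order, by
$n\tr(\Theta^2)$. This trace is zero.
\item The trajectory is therefore typical with probability at least $e^{-o(n)}$. By concentration,
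a negligible change of $A$ and $\xi$ makes it typical, and AMP is stable under such a change.
\end{enumerate}
All iterations are handled at once. The only inductions are deterministic, and they express
continuity of the covariance recursion and of the iteration itself. From the literature we use
four textbook facts about Gaussian vectors, stated in Lemma~\ref{lem:facts}.

Section~\ref{sec:related} compares this argument with earlier ones and credits its ingredients.
Section~\ref{sec:glamp} states the theorem, and Section~\ref{sec:discussion} discusses its
limitations. The complete proof is in Appendix~\ref{sec:proof}.

\subsection*{Notations}
We write $[m]=\{1,\dots,m\}$ and $\langle x,y\rangle=\tr(x^\top y)$. The norm $\|\cdot\|$ is the
Frobenius norm, extended to tuples of matrices as a Euclidean norm, and $\|\cdot\|_\op$ is the
operator norm. The centered Gaussian density with covariance operator $C$ is $\gamma_C$. All limits
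are as $p\to\infty$. The symbols $\oP$ and $\OP$ have their usual meaning in probability. Constants,
including those in $O(\cdot)$, may depend on the number of iterations but not on $p$.

\section{Further Related Work}\label{sec:related}

\subsection{Proofs of State Evolution}
Gaussian conditioning was introduced for this problem in \cite{Bolthausen} and developed in
\cite{BM}. It was extended to matrix-valued iterates in \cite{JM}, to non-separable denoisers in
\cite{BMN}, and to both together in \cite{GB}. The last two papers analyze an auxiliary iteration by
conditioning, compare it with AMP, and treat singular covariances by a perturbation. The proof in
\cite{WSJS} embeds the environments in one such iteration and passes to subsequences to obtain
the cross-environment limits that the embedding requires.

Reeves \cite{Reeves} gives a self-contained proof for one symmetric matrix. It orthogonalizes the
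denoiser outputs sequentially, corrects them with a second Gaussian matrix, shows that the resulting
vectors are independent and Gaussian, and controls the error through Cholesky factors. Its error
bounds are much sharper than ours, but they assume a positive definite covariance. Our proof shares
two features with it: the matrix form of the moment identities, and the final appeal to Lipschitz
stability. The construction of the coupling and its analysis are replaced here by
Lemma~\ref{lem:density} and one use of concentration, and singular limits need no separate case.

Other proofs avoid conditioning. Stein's method \cite{GSS} and the dynamical cavity method
\cite{DGPZ} have been used for coordinatewise nonlinearities. Panahi \cite{Panahi} extends Gordon's
comparison argument to show that a noisy perturbation of a differentiable iteration has the same
law as a surrogate iteration defined through Cholesky factors.

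\subsection{Densities of Random Dynamics}
Averaging the density of a noisy trajectory over Gaussian disorder is the method of Ben Arous and
Guionnet \cite{BG95,BG97}. Discrete-time versions appear in \cite{MS,FM}. Step (i) above is their
idea. Those papers treat coordinatewise dynamics at a fixed noise level, prove large deviation
estimates for the empirical measure, and then study the minimizers of the rate function. We need
only a lower bound on the density at typical points, and the Onsager correction makes that bound a
short computation. Step (iii) is the blowing-up principle of information theory \cite{Marton}, in
Gaussian form. Adding noise to remove degeneracy goes back, in the AMP literature, at least to
\cite{BMN}. Our contribution is step (ii) and the combination of these ideas, which we have not
seen used to prove state evolution.

\section{Multi-environment Generalized Long AMP}\label{sec:glamp}
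This section recalls the framework of \cite{WSJS} and states the theorem.

\subsection{Setup}
Fix positive integers $E,q_1,\dots,q_E$, and put $q=\sum_e q_e$. The sample sizes satisfy
$p/n_e\to\kappa_e\in(0,\infty)$ for $e\in[E]$.

\begin{definition}[Pseudo-Lipschitz functions]\label{def:pl}
A sequence $\phi=\phi_p$ of real functions on Euclidean spaces is \emph{pseudo-Lipschitz of order
$k\ge1$} if, for a constant $L$ independent of $p$,
\[
 |\phi(x)-\phi(y)|\le L\Big[1+\Big(\frac{\|x\|}{\sqrt p}\Big)^{k-1}
 +\Big(\frac{\|y\|}{\sqrt p}\Big)^{k-1}\Big]\frac{\|x-y\|}{\sqrt p}\qquad\text{for all }x,y.
\]
\end{definition}

The arguments below have a bounded number of columns, and $n_e$ is of order $p$. Using spectral
norms, or $n_e$ in place of $p$, as in \cite{WSJS}, thus gives the same class.

\subsection{Multi-environment GLAMP}

\begin{definition}[Instance]
An instance consists of a matrix $B\in\R^{p\times q}$ and, for each $e\in[E]$, a design
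$X_e\in\R^{n_e\times p}$, side information $W_e\in\R^{n_e\times q}$, an initial value
$V_e^0\in\R^{p\times q_e}$, and maps
\[
 \Psi_e^t:\R^{n_e\times q_e}\times\R^{n_e\times q}\to\R^{n_e\times q_e},\qquad
 \eta_e^t:\Big(\prod_{e'\in[E]}\R^{p\times q_{e'}}\Big)\times\R^{p\times q}\to\R^{p\times q_e},
 \qquad t\ge0 .
\]
We abbreviate $V^t=(V_1^t,\dots,V_E^t)$.
\end{definition}

\begin{assumption}\label{asp}
\begin{enumerate}[label=\upshape(\alph*)]
\item The $X_e$ are independent, and $X_e$ has i.i.d.\ $\Nscr(0,1/n_e)$ entries.
\item The matrices $B$, $W_e$ and $V_e^0$ are deterministic, with norms $O(\sqrt p)$.
\item Each of $\Psi_e^t$ and $\eta_e^t$ is Lipschitz with a constant independent of $p$, and its
value at the origin has norm $O(\sqrt p)$.
\item The limits in Definition~\ref{def:se} exist.
\end{enumerate}
\end{assumption}

This is Assumption~1 of \cite{WSJS}, with two conventions of that paper made explicit: the designs
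are independent and the side information is fixed. That assumption also requires limits of inner
products between different times. We will not need them.

\begin{definition}[Iterates]\label{def:iter}
Set $R_e^0=X_e\eta_e^0(V^0,B)$. For $t\ge1$, set
\begin{align*}
 V_e^t&=\kappa_e^{-1}X_e^\top\Psi_e^{t-1}(R_e^{t-1},W_e)
       -\kappa_e^{-1}\eta_e^{t-1}(V^{t-1},B)\,[D_{(R,e)}^{t-1}]^\top,\\
 R_e^t&=X_e\eta_e^t(V^t,B)-\Psi_e^{t-1}(R_e^{t-1},W_e)\,[D_{(V,e)}^t]^\top .
\end{align*}
The Onsager matrices are averages of row Jacobians at the Gaussian matrices of
Definition~\ref{def:se}:
\[
 D_{(R,e)}^t=\frac1{n_e}\sum_{j\in[n_e]}\E\,
 \frac{\partial(\Psi_e^t)_{j,\cdot}}{\partial(R_e)_{j,\cdot}}(Z_{(R,e)}^t,W_e),\qquad
 D_{(V,e)}^t=\frac1p\sum_{j\in[p]}\E\,
 \frac{\partial(\eta_e^t)_{j,\cdot}}{\partial(V_e)_{j,\cdot}}(Z_{(V)}^t,B).
\]
\end{definition}

\begin{definition}[State evolution]\label{def:se}
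Set $\Sigma_{(R,e)}^0=\lim p^{-1}\eta_e^0(V^0,B)^\top\eta_e^0(V^0,B)$. For $t\ge1$, set
\begin{align*}
 \Sigma_{(V,e)}^t&=\lim n_e^{-1}\,\E\big[\Psi_e^{t-1}(Z_{(R,e)}^{t-1},W_e)^\top
                                    \Psi_e^{t-1}(Z_{(R,e)}^{t-1},W_e)\big],\\
 \Sigma_{(R,e)}^t&=\lim p^{-1}\,\E\big[\eta_e^t(Z_{(V)}^t,B)^\top\eta_e^t(Z_{(V)}^t,B)\big].
\end{align*}
Here $Z_{(R,e)}^t\in\R^{n_e\times q_e}$ has i.i.d.\ rows $\Nscr(0,\kappa_e\Sigma_{(R,e)}^t)$,
$Z_{(V,e)}^t\in\R^{p\times q_e}$ has i.i.d.\ rows $\Nscr(0,\kappa_e^{-2}\Sigma_{(V,e)}^t)$, these
matrices are independent across $e$, and $Z_{(V)}^t=(Z_{(V,1)}^t,\dots,Z_{(V,E)}^t)$.
\end{definition}

The Jacobians in Definition~\ref{def:iter} call for a comment. By Rademacher's theorem they exist
almost surely when the row covariance is nonsingular. When it is singular, the theorem only
provides the derivative in directions within its range. We allow any measurable matrix that
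represents this derivative and is bounded uniformly in $j$ and $p$. The ordinary Jacobian qualifies
whenever it exists almost surely, and the result below holds for every such choice.

\subsection{Main Result}

\begin{theorem}[{\cite[Theorem 1]{WSJS}}]\label{thm:main}
Let Assumption~\ref{asp} hold, and let $\phi$ be pseudo-Lipschitz of any order $k\ge1$ on the
appropriate space.
\begin{itemize}
\item For every $t\ge1$,
\[
 \phi(V^t,V^0,B)=\E\big[\phi(Z_{(V)}^t,V^0,B)\big]+\oP(1).
\]
\item For every $t\ge0$ and $e\in[E]$,
\[
 \phi(R_e^t,W_e)=\E\big[\phi(Z_{(R,e)}^t,W_e)\big]+\oP(1).
\]
\end{itemize}
\end{theorem}

Theorem~\ref{thm:main} is proved in Appendix~\ref{sec:proof}. The covariances may be singular, and
the denoisers need be neither separable nor smoother than Lipschitz.

\section{Discussion and Future Directions}\label{sec:discussion}
We have derived state evolution from a comparison of two densities. The environments add almost
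nothing to the proof: they interact through the denoisers, but once the trajectory is fixed the
density factors over them. Two limitations suggest further work.

\begin{enumerate}[label=(\roman*)]
\item \textbf{Rates:} We have not optimized the noise level, and the proof yields only
convergence in probability as stated. It would be interesting to know whether a density comparison
can recover the dimension-free bounds of \cite{Reeves} for nonsingular covariances.
\item \textbf{Other designs:} The formula for the density is explicit because the designs are
Gaussian. An extension to rotationally invariant designs would need a substitute for it.
\end{enumerate}

\appendix
\numberwithin{equation}{section}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Preliminaries}

\subsubsection{One Equation per Environment}
We pad all matrices of environment $e$ with zeros so that they have $n_e+p$ rows. Those with $n_e$
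rows go on \emph{top}, and those with $p$ rows go at the \emph{bottom}. Put
\[
 A_e=\begin{pmatrix}0&X_e\\X_e^\top&0\end{pmatrix},
\]
and number the half-steps by $s\ge0$ as follows (the last three columns are used for $s\ge1$):
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|ccccc}
 s & u_e^s & f_e^s & \bar Z_e^s & \Gamma_e^s & \theta_e^s\\ \hline
 2t & V_e^t & \eta_e^t(\cdot,B) & Z_{(V,e)}^t & \kappa_e^{-2}\Sigma_{(V,e)}^t
    & \kappa_e[D_{(V,e)}^t]^\top\\
 2t+1 & R_e^t & \kappa_e^{-1}\Psi_e^t(\cdot,W_e) & Z_{(R,e)}^t & \kappa_e\Sigma_{(R,e)}^t
    & \kappa_e^{-1}[D_{(R,e)}^t]^\top
\end{array}
\]
We regard $f_e^s$ as a function of $u^s=(u_e^s)_{e\in[E]}$. It has a Lipschitz constant $O(1)$ and
satisfies $\|f_e^s(0)\|=O(\sqrt p)$. Also $\|\theta_e^s\|=O(1)$. Definition~\ref{def:iter} becomes
\begin{equation}\label{eq:step}
 u_e^{s+1}=A_ef_e^s(u^s)-f_e^{s-1}(u^{s-1})\,\theta_e^s ,
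\end{equation}
with the last term absent for $s=0$. Set $\bar Z^0=u^0$. Definition~\ref{def:se} and Stein's
identity, Lemma~\ref{lem:facts}(a), applied to one row at a time, give respectively
\begin{equation}\label{eq:limit}
 \frac1{n_e}\E\big[f_e^s(\bar Z^s)^\top f_e^s(\bar Z^s)\big]\to\Gamma_e^{s+1}\quad(s\ge0),\qquad
 \frac1{n_e}\E\big[(\bar Z_e^s)^\top f_e^s(\bar Z^s)\big]=\Gamma_e^s\theta_e^s+o(1)\quad(s\ge1).
\end{equation}

Fix $T\ge1$. Let $\Hscr_e$ be the Euclidean space of matrices $x_e=[x_e^1|\cdots|x_e^T]$ whose
blocks have $q_e$ columns and lie on top for odd $s$ and at the bottom for even $s$. The space of
trajectories $\Hscr=\prod_e\Hscr_e$ has dimension $O(p)$. For $x\in\Hscr$ we set $x^0=u^0$ and
\[
 F_e(x)=\big[f_e^0(x^0)\,|\cdots|\,f_e^{T-1}(x^{T-1})\big].
\]
The $s$-th blocks of $F_e(x)$ and of $x_e$ lie on opposite sides. Let $\Theta_e$ be the
$Tq_e\times Tq_e$ matrix whose $(s,s+1)$ block is $\theta_e^s$ for $1\le s<T$, and whose other
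blocks vanish. Then \eqref{eq:step} says that the trajectory $u\in\Hscr$ solves
\begin{equation}\label{eq:amp}
 u_e=A_eF_e(u)-F_e(u)\Theta_e,\qquad e\in[E].
\end{equation}

After its deterministic arguments are fixed, a test function in Theorem~\ref{thm:main} is a
pseudo-Lipschitz function of a single $u^T$. So we fix a pseudo-Lipschitz $\phi$, and must prove
\begin{equation}\label{eq:goal}
 \phi(u^T)=\E\,\phi(\bar Z^T)+\oP(1).
\end{equation}

\subsubsection{The Gaussian Trajectory and the Noisy Trajectory}
Set $\eps=p^{-1/20}$. Let $Z\in\Hscr$ have independent centered Gaussian components $Z_e$, where
$Z_e$ has covariance operator $Y\mapsto YK_e$ on $\Hscr_e$ and
\begin{equation}\label{eq:K}
 K_e=\frac1{n_e}\E\big[F_e(Z)^\top F_e(Z)\big]+\eps^2I .
\end{equation}
The $(r,s)$ block $K_e^{rs}$ vanishes when $r-s$ is odd, so this operator preserves $\Hscr_e$.
Concretely, $Z_e$ has independent rows, and matching rows of $Z_e^r$ and $Z_e^s$ have covariance
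$K_e^{rs}$. The definition is recursive: the blocks with $r,s\le m$ on the right of \eqref{eq:K}
involve only $Z^1,\dots,Z^{m-1}$, and they form a positive definite matrix that extends the one
obtained at the previous stage.

Define the Onsager coefficients of $Z$ by
\[
 \hat\theta_e^s=\frac1{n_e}\sum_j\E\Big[
 \frac{\partial(f_e^s)_{j,\cdot}}{\partial(x_e^s)_{j,\cdot}}(Z^s)\Big]^\top ,
\]
where $j$ runs over the rows that are not padding. Build $\hat\Theta_e$ from them as $\Theta_e$ was
built from the $\theta_e^s$. The Lipschitz bound gives $\|\hat\theta_e^s\|=O(1)$. Stein's identity
gives $n_e^{-1}\E[(Z_e^r)^\top f_e^s(Z^s)]=K_e^{rs}\hat\theta_e^s$ for $r,s\in[T]$. Since $f_e^0(u^0)$
is deterministic, these identities assemble into
\begin{equation}\label{eq:stein}
 \frac1{n_e}\E\big[Z_e^\top F_e(Z)\big]=K_e\hat\Theta_e .
\end{equation}

Finally, let the $\xi_e$ be standard Gaussian vectors in $\Hscr_e$, independent of each other and of
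the designs. Define the noisy trajectory $\hat u\in\Hscr$, one block at a time, by
\begin{equation}\label{eq:noisy}
 \hat u_e=A_eF_e(\hat u)-F_e(\hat u)\hat\Theta_e+\eps\xi_e,\qquad e\in[E].
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}
We use three lemmas, all proved in Section~\ref{sec:aux}. The first compares $Z$ with the limit in
the theorem.

\begin{lemma}[Continuity of state evolution]\label{lem:cont}
Let $s\in[T]$ and $e\in[E]$. Then $K_e^{ss}\to\Gamma_e^s$, and
$\E h(Z^s)-\E h(\bar Z^s)\to0$ for every pseudo-Lipschitz $h$. Moreover,
$(\hat\theta_e^s-\theta_e^s)^\top K_e^{ss}(\hat\theta_e^s-\theta_e^s)\to0$.
\end{lemma}

Next consider the following statistics of $x\in\Hscr$, whose number does not depend on $p$:
\[
 \phi(x^T),\qquad \|x\|/\sqrt p,\qquad
 \text{the entries of }F_e(x)^\top F_e(x)/n_e\text{ and of }x_e^\top F_e(x)/n_e\quad(e\in[E]).
\]
Let the \emph{typical set} $S$ be the closed set of those $x$ at which each statistic is within
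$\eps^5$ of its expectation at $Z$.

\begin{lemma}[The typical set]\label{lem:typical}
We have $\PR[Z\in S]\to1$. Uniformly over $x\in S$, the norms $\|x\|$ and $\|F_e(x)\|$ are
$O(\sqrt p)$, and
\begin{equation}\label{eq:typical}
 \frac{F_e(x)^\top F_e(x)}{n_e}+\eps^2I=K_e+\Delta_1,\qquad
 \frac{x_e^\top F_e(x)}{n_e}=K_e\hat\Theta_e+\Delta_2,\qquad
 \|\Delta_1\|+\|\Delta_2\|=O(\eps^5).
\end{equation}
\end{lemma}

The third lemma is the core of the argument.

\begin{lemma}[Comparison of densities]\label{lem:density}
There is a constant $c$ such that, at every point of $S$, the density of $\hat u$ is at least
$e^{-c\eps p}$ times the density of $Z$.
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
The noisy trajectory is a continuous function $\hat u(g)$ of the standard Gaussian vector
$g=(\sqrt{n_e}X_e,\xi_e)_{e\in[E]}$. By Lemmas~\ref{lem:typical} and~\ref{lem:density}, the closed
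set $\Gscr=\hat u^{-1}(S)$ has probability at least $\frac12e^{-c\eps p}$ for large $p$. Let $d$ be
the distance from $g$ to $\Gscr$. It is a $1$-Lipschitz function of $g$, so
Lemma~\ref{lem:facts}(c) gives
\[
 \tfrac12e^{-c\eps p}\le\PR[d=0]\le e^{-(\E d)^2/2}.
\]
Hence $\E d=O(\sqrt{\eps p})$, and $d=\oP(\sqrt p)$.

Take a point $g'=(\sqrt{n_e}X_e',\xi_e')_e$ of $\Gscr$ nearest to $g$, and put $z=\hat u(g')\in S$.
None of the bounds below depends on which nearest point is taken. Equation~\eqref{eq:noisy} at $g'$
shows that $z$ solves \eqref{eq:amp} up to a residual:
\begin{equation}\label{eq:residual}
 z_e=A_eF_e(z)-F_e(z)\Theta_e+\rho_e,\qquad
 \rho_e=(A_e'-A_e)F_e(z)+\eps\xi_e'-F_e(z)(\hat\Theta_e-\Theta_e).
\end{equation}
The first term of $\rho_e$ has norm at most $n_e^{-1/2}d\,\|F_e(z)\|=O(d)$. The second has norm at
most $\eps(\|\xi_e\|+d)$. The nonzero blocks of the third are $f_e^{s-1}(z^{s-1})\delta$, with
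$\delta=\hat\theta_e^s-\theta_e^s$. By \eqref{eq:typical} and Lemma~\ref{lem:cont},
\[
 \frac1{n_e}\|f_e^{s-1}(z^{s-1})\delta\|^2\le\tr(\delta^\top K_e^{ss}\delta)+O(\eps^5)=o(1).
\]
Thus $\|\rho\|=\oP(\sqrt p)$.

Now subtract \eqref{eq:amp} from \eqref{eq:residual}. The numbers $a_s=\|z^s-u^s\|$, with
$a_{-1}=a_0=0$, satisfy
\[
 a_{s+1}\le c'\big(1+\max_e\|X_e\|_\op\big)(a_s+a_{s-1})+\|\rho\|,\qquad 0\le s<T,
\]
for a constant $c'$. By Lemma~\ref{lem:facts}(d), $a_T=\oP(\sqrt p)$. Since $\|z\|=O(\sqrt p)$ and
$\phi$ is pseudo-Lipschitz,
\[
 \phi(u^T)=\phi(z^T)+\oP(1)=\E\,\phi(Z^T)+\oP(1)=\E\,\phi(\bar Z^T)+\oP(1).
\]
The second equality holds because $z\in S$, and the third is Lemma~\ref{lem:cont}. This proves
\eqref{eq:goal}.
\end{proof}

\subsection{Proof of Auxiliary Lemmas}\label{sec:aux}
We use repeatedly that the entries of $f_e^r(x^r)^\top f_e^s(x^s)/n_e$ and of
$(x_e^r)^\top f_e^s(x^s)/n_e$ are pseudo-Lipschitz of order $2$. Indeed, each is $1/n_e$ times the
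inner product of two uniformly Lipschitz maps whose values at the origin have norm $O(\sqrt p)$.

\subsubsection{Proof of Lemma~\ref{lem:cont}}
By \eqref{eq:limit} with $s=0$, we have $K_e^{11}\to\Gamma_e^1$. Suppose that
$K_e^{ss}\to\Gamma_e^s$ for every $e$. Realize the two laws as
$Z_e^s=G_e(K_e^{ss})^{1/2}$ and $\bar Z_e^s=G_e(\Gamma_e^s)^{1/2}$, where the $G_e$ are independent
standard Gaussian matrices. The square root is continuous on positive semidefinite matrices, so
$\E\|Z^s-\bar Z^s\|^2=o(p)$. Every moment of $\|Z^s\|/\sqrt p$ and of $\|\bar Z^s\|/\sqrt p$ is
bounded. By Cauchy--Schwarz, $\E h(Z^s)-\E h(\bar Z^s)\to0$ for every pseudo-Lipschitz $h$.

Apply this to the entries of $(f_e^s)^\top f_e^s/n_e$. When $s<T$, \eqref{eq:limit} and \eqref{eq:K}
give $K_e^{s+1,s+1}\to\Gamma_e^{s+1}$, which continues the induction. Apply it also to the entries of
$(x_e^s)^\top f_e^s/n_e$. This gives $K_e^{ss}\hat\theta_e^s-\Gamma_e^s\theta_e^s\to0$, and hence
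$K_e^{ss}(\hat\theta_e^s-\theta_e^s)\to0$. Multiplying on the left by the bounded matrix
$(\hat\theta_e^s-\theta_e^s)^\top$ proves the last claim. \qed

\subsubsection{Proof of Lemma~\ref{lem:typical}}
The positive definite matrix $K_e$ has bounded diagonal blocks by Lemma~\ref{lem:cont}, so
$\|K_e\|_\op=O(1)$. In particular, every moment of $\|Z\|/\sqrt p$ is bounded. Each statistic $h$
in the definition of $S$ is pseudo-Lipschitz of some order $k$, so
$\|\nabla h(x)\|\le Lp^{-1/2}[1+2(\|x\|/\sqrt p)^{k-1}]$ almost everywhere.
Lemma~\ref{lem:facts}(b) gives $\Var h(Z)=O(1/p)$. By Chebyshev's inequality,
$\PR[Z\notin S]=O(p^{-1}\eps^{-10})=O(p^{-1/2})$. The remaining claims follow from the definition of
$S$, the Lipschitz bound on $F_e$, and \eqref{eq:K}--\eqref{eq:stein}. \qed

\subsubsection{Proof of Lemma~\ref{lem:density}}
\emph{The density.} For fixed designs, \eqref{eq:noisy} obtains each $\hat u^{s+1}$ by adding
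independent noise to a function of the earlier iterates. Multiplying the transition densities, we
find that $\hat u$ has density
\[
 \prod_e\gamma_{\eps^2I}\big(x_e+F_e(x)\hat\Theta_e-A_eF_e(x)\big)
\]
at $x\in\Hscr$. Now average over the designs with $x$ fixed. The $A_e$ are independent and each
$A_eF_e(x)$ is a centered Gaussian vector in $\Hscr_e$. The density of $\hat u$ is therefore
\begin{equation}\label{eq:density}
 \prod_e\gamma_{C_e(x)}\big(x_e+F_e(x)\hat\Theta_e\big),
\end{equation}
where $C_e(x)\succeq\eps^2I$ is the covariance operator of $A_eF_e(x)+\eps\xi_e$ on $\Hscr_e$.

Fix a point of $S$ and an environment $e$, and drop $e$ from the notation. Thus $x$, $F$, $C$
and $n$ now stand for $x_e$, $F_e(x)$, $C_e(x)$ and $n_e$. Put $w=x+F\hat\Theta$ and $C_0Y=YK$, so
that $C_0\succeq\eps^2I$. It suffices to show, uniformly over $S$, that
\begin{equation}\label{eq:ratio}
 2\log\frac{\gamma_{C_0}(x)}{\gamma_C(w)}
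 =\big[\langle w,C^{-1}w\rangle-\langle x,C_0^{-1}x\rangle\big]+\log\det(C_0^{-1}C)\le O(\eps p).
\end{equation}

\emph{The covariance.} For $Y\in\Hscr_e$ we have $\langle Y,AF\rangle=\langle A,M\rangle$ with
$M=YF^\top$. Corresponding blocks of $Y$ and $F$ lie on opposite sides, so $M$, like $A$, has zero
diagonal blocks. If its upper and lower off-diagonal blocks are $M_1$ and $M_2$, then
$\langle A,M\rangle=\langle X,M_1+M_2^\top\rangle$. Hence $\E[\langle A,M\rangle A]=(M+M^\top)/n$.
Together with \eqref{eq:typical}, this gives
\begin{equation}\label{eq:C}
 CY=\frac1n(YF^\top+FY^\top)F+\eps^2Y=YK+Y\Delta_1+\frac1nFY^\top F .
\end{equation}

\emph{The quadratic form.} Let $y=C_0^{-1}x=xK^{-1}$, so that $\|y\|=O(\eps^{-2}\sqrt p)$. By
\eqref{eq:typical}, $y^\top F/n=\hat\Theta+K^{-1}\Delta_2$. Substituting in \eqref{eq:C},
\[
 Cy=w+r,\qquad r=y\Delta_1+FK^{-1}\Delta_2,\qquad\|r\|=O(\eps^3\sqrt p).
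\]
Thus $C^{-1}w=y-C^{-1}r$. Since $\|w\|=O(\sqrt p)$ and $\|C^{-1}\|_\op\le\eps^{-2}$,
\[
 \langle w,C^{-1}w\rangle-\langle x,y\rangle
 =\tr(y^\top F\hat\Theta)-\langle w,C^{-1}r\rangle
 =n\tr(\hat\Theta^2)+O(\eps p).
\]
The matrix $\hat\Theta$ is strictly upper triangular, so $\tr(\hat\Theta^2)=0$.

\emph{The determinant.} By \eqref{eq:C}, $C-C_0$ is the sum of two operators on $\Hscr_e$. The
first, $Y\mapsto Y\Delta_1$, has norm $O(\eps^5)$ and rank $O(p)$. The second,
$Y\mapsto FY^\top F/n$, has norm $O(1)$ and rank at most $(Tq_e)^2$. The eigenvalues of $C_0^{-1}C$
are positive, and $\log\lambda\le\lambda-1$. Bounding each trace by the rank times the norm,
\[
 \log\det(C_0^{-1}C)\le\tr\big(C_0^{-1}(C-C_0)\big)=O\big(\eps^{-2}(\eps^5p+1)\big)=O(\eps p).
\]
This proves \eqref{eq:ratio}, and the lemma follows on taking the product over $e$. \qed

\section{Supporting Technical Lemmas}

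\begin{lemma}[Standard Gaussian facts]\label{lem:facts}
\begin{enumerate}[label=\upshape(\alph*)]
\item Let $(v,w)$ be centered jointly Gaussian vectors and $h$ a Lipschitz map. Let $J(w)$ be a
bounded matrix that almost surely represents the derivative of $h$ at $w$ in the directions of the
range of $\cov(w)$. Then $\E[v\,h(w)^\top]=\cov(v,w)\,\E[J(w)]^\top$.
\item If $Z$ is Gaussian with covariance $C$ and $h$ is locally Lipschitz, then
$\Var h(Z)\le\|C\|_\op\,\E\|\nabla h(Z)\|^2$, provided $C$ is nonsingular and the right side is
finite.
\item If $g$ is standard Gaussian and $h$ is $1$-Lipschitz, then
$\PR[h(g)\le\E h(g)-a]\le e^{-a^2/2}$ for $a\ge0$.
\item Under Assumption~\ref{asp}(a), $\|X_e\|_\op=\OP(1)$.
\end{enumerate}
\end{lemma}

For (a), write $(v,w)=(Ng,Mg)$ with $g$ standard Gaussian, and integrate by parts. The Lipschitz map
$g\mapsto h(Mg)$ has derivative $J(Mg)M$ almost everywhere, so the expectation equals
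$NM^\top\E[J(w)]^\top$. Parts (b) and (c) are the Gaussian Poincar\'e and concentration inequalities
\cite[Chapters 3 and 5]{BLM}. Part (d) follows from \cite[Corollary 5.35]{Vershynin}.

\end{document}
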